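\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\zed}{{\mathbb Z}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\bbar}[1]{\overline{#1}}
\newcommand{\T}{{\mathcal T}}
\DeclareMathOperator{\rgr}{gr-\!}
\DeclareMathOperator{\lgr}{\!-gr}

\title{Twistings and graded equivalences, row by row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from the definitions alone, of Sierra's theorem relating Zhang twists, $\zed$-algebras, and equivalences of graded module categories. An additional pigeonhole argument removes the hypothesis $A_1 \neq 0$ that Zhang and Sierra impose in the connected case. In particular:

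\medskip
\noindent{\bf Theorem.}
{\it Let $A$ and $B$ be $\zed$-graded algebras, with associated $\zed$-algebras $\bbar{A}$ and $\bbar{B}$.

(1) $\bbar{A} \cong \bbar{B}$ exactly when $A$ is isomorphic to a Zhang twist of $B$.

(2) If $A$ and $B$ are connected graded, then $\bbar{A} \cong \bbar{B}$ exactly when $\rgr A \simeq \rgr B$.}
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns what the category $\rgr A$ of graded right modules remembers about a graded algebra $A$. It does not remember the multiplication: Zhang \cite{Zh} showed that deforming the product by a {\em twisting system} leaves the category unchanged. He also showed that, among connected graded algebras with $A_1 \neq 0$, twisting is the only ambiguity.

Sierra \cite{Si} explained these results by means of the {\em $G$-algebra} $\bbar{A}$ of an algebra graded by a group $G$. This is the ring of $G \times G$ matrices with finitely many nonzero entries, the $(f,g)$ entry lying in $A_{f^{-1}g}$. Our aim is a simpler proof of her main results, which are the next two theorems. (They appear for $G = \zed$ as \cite[Theorems~1.1 and~1.2]{Si}; the first is proved there for all groups.)

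\begin{theorem}\label{ithm-general}
{\em (Theorem~\ref{thm-modules}, Theorem~\ref{thm-twist})}
For $G$-graded $k$-algebras $A$ and $B$, the following are equivalent:

(1) $\bbar{A} \cong \bbar{B}$ as $G$-algebras.

(2) Some equivalence $\Phi: \rgr A \to \rgr B$ satisfies $\Phi(A\ang{g}) \cong B\ang{g}$ for every $g \in G$, where $\ang{g}$ denotes the shift by $g$.

(3) $A$ is isomorphic to a Zhang twist of $B$.
\end{theorem}

\begin{theorem}\label{ithm-connected}
{\em (Theorem~\ref{thm-connected})}
Let $A$ and $B$ be connected graded $k$-algebras with $A_1 \neq 0$. Then $\rgr A \simeq \rgr B$ if and only if $\bbar{A} \cong \bbar{B}$.
\end{theorem}

The proof in \cite{Si} has four ingredients: the Morita theory of rings with local units \cite{AM}; a criterion, in terms of group actions called {\em principal maps}, for a $G$-algebra to come from a graded ring; a bijection between principal maps and twisting systems, which is the longest computation; and the classification of indecomposable graded projectives over a connected graded algebra. Zhang's treatment of the connected case \cite[Theorem~3.5]{Zh} also rests on this classification. We need none of the four, and we quote no result in their place.

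Two observations do the work. First, each row of $\bbar{A}$ is a copy of $A$, and when a map of $G$-algebras is written row by row, its multiplicativity is the twisting relation. Thus a twisting system on $B$ {\em is} an isomorphism $\bbar{B^\tau} \to \bbar{B}$, and we never have to normalize, invert or compose twisting systems. Second, in the connected case we do not analyze the unknown module $\Phi(A\ang{n})$. We start from the free module $B\ang{m}$ and ask which $\Phi(A\ang{n})$ hits its generator. This avoids Nakayama's lemma, and any check that $\Phi(A\ang{n})$ is finitely generated or bounded below.

The closest earlier work is Zhang's. The row identity \eqref{eq-rows} below and its equivalence with twisting are \cite[Proposition~2.8]{Zh}, where $G$-algebras do not appear, and the passage to module categories and back is in \cite[Theorems~3.1, 3.3 and~3.4]{Zh}. His approach has since been carried over to monoidal categories \cite{LW} and to semigroups \cite{HMS}. For Theorem~\ref{ithm-general}, then, we claim no new formula: the saving comes from reading Zhang's identity as the definition of Sierra's isomorphism. The splitting argument in our second observation is borrowed from the usual proof of the Krull--Schmidt--Azumaya theorem.

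Theorems~\ref{ithm-general} and~\ref{ithm-connected} are proved in Sections~\ref{sec-Galg}--\ref{sec-twist}. In a final section, which those proofs do not use, we obtain a stronger statement that we have not found in the literature.

\begin{theorem}\label{ithm-local}
{\em (Theorem~\ref{thm-local})}
Let $A$ and $B$ be $\nat$-graded $k$-algebras such that $A_0$ and $B_0$ are local rings. Then $\rgr A \simeq \rgr B$ if and only if $\bbar{A} \cong \bbar{B}$, if and only if $A$ is isomorphic to a Zhang twist of $B$.
\end{theorem}

{\bf Notation.} We fix a commutative ring $k$ and a group $G$ with identity $e$. Graded algebras are associative and unital. A {\em graded} map is one that preserves degrees; morphisms in $\rgr A$ and isomorphisms of graded algebras are graded. We write $\hom_A(M,N)$ for the set of morphisms in $\rgr A$. The shift $M\ang{g}$ is the module $M$ regraded by $M\ang{g}_h = M_{g^{-1}h}$. An {\em $\nat$-graded} algebra is a $\zed$-graded algebra with $A_n = 0$ for $n<0$; its modules are $\zed$-graded. It is {\em connected graded} if $k$ is a field and $A_0 = k$.

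As in \cite{Zh}, equivalences are $k$-linear, matching the $k$-linearity required of algebra isomorphisms. Any equivalence of graded module categories is additive, so the statements for rings and arbitrary equivalences are the case $k = \zed$. To include this reading of Theorem~\ref{ithm-connected}, we prove it assuming only that $A_0$ and $B_0$ are local.

\section{$G$-algebras and graded module categories}\label{sec-Galg}

In this section we write isomorphisms of $G$-algebras in rows and compare them with equivalences of categories. Let $A$ and $B$ be $G$-graded $k$-algebras.

The {\em $G$-algebra associated to $A$} is $\bbar{A} = \bigoplus_{f,g \in G} \bbar{A}_{f,g}$, where $\bbar{A}_{f,g} = A_{f^{-1}g}$, with matrix multiplication. An {\em isomorphism of $G$-algebras} $\phi: \bbar{A} \to \bbar{B}$ is a multiplicative $k$-linear bijection that carries each $\bbar{A}_{f,g}$ onto $\bbar{B}_{f,g}$. Such a map restricts to isomorphisms of the diagonal rings, so it preserves their identities $1_g$. As $\bbar{A}_{f,g} = 1_f \bbar{A} 1_g$, this agrees with the definition in \cite{Si}.

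Row $g$ of $\bbar{A}$ is $\bigoplus_h \bbar{A}_{g,gh} = \bigoplus_h A_h = A$. An element $a \in A_h$ of row $g$ lies in column $gh$. Its product with an element $b$ of row $gh$ is the element $ab$ of row $g$, and its product with any other row is zero. Hence {\em an isomorphism $\phi: \bbar{A} \to \bbar{B}$ is the same thing as a family of graded $k$-linear bijections $\phi_g: A \to B$ such that}
\begin{equation}\label{eq-rows}
\phi_g(ab) = \phi_g(a)\,\phi_{gh}(b) \qquad (g,h \in G,\ a \in A_h,\ b \in A).
\end{equation}
In this notation $\phi_g(1) = 1$, and the rows of $\phi^{-1}$ are the maps $\phi_g^{-1}$.

The module $A\ang{g}$ is free on the generator $1$, which has degree $g$. So the morphisms between shifts of $A$ are left multiplications:
\begin{equation}\label{eq-hom}
\hom_A(A\ang{g}, A\ang{f}) = A_{f^{-1}g} = \bbar{A}_{f,g},
\end{equation}
and composition is the product of $\bbar{A}$. The next proof is the standard Yoneda argument; it is what remains of the corresponding proof in \cite{Si} when the Morita theory is left out.

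\begin{theorem}\label{thm-modules}
We have $\bbar{A} \cong \bbar{B}$ if and only if some equivalence $\Phi: \rgr A \to \rgr B$ satisfies $\Phi(A\ang{g}) \cong B\ang{g}$ for every $g \in G$.
\end{theorem}

\begin{proof}
Given $\Phi$, choose isomorphisms $u_g: \Phi(A\ang{g}) \to B\ang{g}$. By \eqref{eq-hom}, the maps $x \mapsto u_f \Phi(x) u_g^{-1}$ are $k$-linear bijections $\bbar{A}_{f,g} \to \bbar{B}_{f,g}$. They respect composition, so $\bbar{A} \cong \bbar{B}$.

Conversely, let $\phi: \bbar{A} \to \bbar{B}$ be an isomorphism. For $M$ in $\rgr B$, put
\[ m * a = m\,\phi_g(a) \qquad (m \in M_g,\ a \in A). \]
By \eqref{eq-rows} this makes $M$ a graded $A$-module, and graded $B$-linear maps become $A$-linear. The same construction for $\phi^{-1}$ gives an inverse functor $\Phi: \rgr A \to \rgr B$. For $M = B\ang{g}$, equation \eqref{eq-rows} reads $\phi_g(ab) = \phi_g(a) * b$. So $\phi_g: A\ang{g} \to (B\ang{g}, *)$ is an isomorphism in $\rgr A$, and $\Phi(A\ang{g}) \cong B\ang{g}$.
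\end{proof}

\section{Connected graded rings}\label{sec-connected}

In this section $G = \zed$, and we prove Theorem~\ref{ithm-connected}. Recall that a nonzero ring is {\em local} if a sum of nonunits is always a nonunit. Its only idempotents are $0$ and $1$, since one of $\varepsilon$ and $1 - \varepsilon$ is a unit. Fields are local.

\begin{lemma}\label{lem-permute}
Let $A$ and $B$ be $\nat$-graded with $A_0$ and $B_0$ local, and let $\Phi: \rgr A \to \rgr B$ be an equivalence. Then there is a bijection $\sigma: \zed \to \zed$ such that $\Phi(A\ang{n}) \cong B\ang{\sigma(n)}$ for all $n$.
\end{lemma}

\begin{proof}
Fix $m$. Every object of $\rgr A$ is a quotient of a direct sum of shifts of $A$, so $B\ang{m}$ is the sum of the images of morphisms $\pi: \Phi(A\ang{n}) \to B\ang{m}$, for varying $n$. In degree $m$, this writes $1 \in B_0$ as a finite sum of elements of these images. One term is a unit, so one $\pi$ is onto. As $B\ang{m}$ is free, $\pi$ has a section $\iota$. Then $\iota\pi$ is a nonzero idempotent in the endomorphism ring of $\Phi(A\ang{n})$, which is isomorphic to $A_0$. Hence $\iota\pi = 1$ and $\Phi(A\ang{n}) \cong B\ang{m}$.

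The same argument for a quasi-inverse of $\Phi$ shows that every $n$ is matched in this way with some $m$. The matching is one-to-one because distinct shifts of $A$, or of $B$, begin in distinct degrees and so are not isomorphic.
\end{proof}

The remaining step is the one used by Zhang and by Sierra.

\begin{theorem}\label{thm-connected}
Let $A$ and $B$ be $\nat$-graded $k$-algebras with $A_0$ and $B_0$ local and $A_1 \neq 0$. Then $\rgr A \simeq \rgr B$ if and only if $\bbar{A} \cong \bbar{B}$.
\end{theorem}

\begin{proof}
Given an equivalence $\Phi$, take $\sigma$ as in Lemma~\ref{lem-permute}. By \eqref{eq-hom}, we have $B_{\sigma(n+1) - \sigma(n)} \cong A_1 \neq 0$. So the bijection $\sigma$ is increasing, and $\sigma(n) = n + c$ for some $c$. Now apply Theorem~\ref{thm-modules} to the equivalence $M \mapsto \Phi(M)\ang{-c}$. The converse is part of Theorem~\ref{thm-modules}.
\end{proof}

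\section{Twisting systems as isomorphisms}\label{sec-twist}

We return to an arbitrary group $G$ and complete the proof of Theorem~\ref{ithm-general}. A {\em twisting system} on $B$ is a family of graded $k$-linear bijections $\tau_g: B \to B$ with
\begin{equation}\label{eq-twist}
\tau_g(y\,\tau_h(z)) = \tau_g(y)\,\tau_{gh}(z) \qquad (g,h \in G,\ y \in B_h,\ z \in B).
\end{equation}
We do not require $\tau_e$ to be the identity. The {\em Zhang twist} $B^\tau$ is the graded $k$-module $B$ with the product $y \star z = y\,\tau_h(z)$ for $y \in B_h$.

\begin{theorem}\label{thm-twist}
Let $A$ and $B$ be $G$-graded $k$-algebras. Then $\bbar{A} \cong \bbar{B}$ if and only if $A \cong B^\tau$ for some twisting system $\tau$ on $B$.
\end{theorem}

\begin{proof}
The left side of \eqref{eq-twist} is $\tau_g(y \star z)$. So if $A = B^\tau$, then \eqref{eq-twist} is \eqref{eq-rows} for the maps $\tau_g: A \to B$.

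Conversely, let $\phi$ satisfy \eqref{eq-rows}. Use $\phi_e$ to identify $A$ with $B$ as a graded $k$-module, and write $\star$ for the product of $A$. Then $\phi_e$ is the identity, and
\[ \phi_g(y \star z) = \phi_g(y)\,\phi_{gh}(z) \qquad (y \in B_h,\ z \in B). \]
The case $g = e$ says that $y \star z = y\,\phi_h(z)$. With this substituted, the general case is \eqref{eq-twist}. So $\phi$ is a twisting system and $A = B^\phi$.
\end{proof}

Theorems~\ref{ithm-general} and~\ref{ithm-connected} are now proved. Three more equivalent conditions are listed in \cite[Section~3]{Si}, and we recover these as well.

A {\em principal map} of $\bbar{B}$ is an action $\T$ of $G$ by $k$-algebra automorphisms such that $\T_g(\bbar{B}_{f,h}) = \bbar{B}_{gf,gh}$. Its {\em compression} is row $e$ of $\bbar{B}$, with the product $x \bullet y = x\,\T_h(y)$ for $x \in \bbar{B}_{e,h}$. The {\em left} $G$-algebra $\hat{A}$ has components $\hat{A}_{f,g} = A_{fg^{-1}}$. In the category $A \lgr$ of graded left modules, shifts are given by $N\ang{g}_h = N_{hg^{-1}}$.

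\begin{corollary}
Each of the following is equivalent to $\bbar{A} \cong \bbar{B}$:

(1) $A$ is isomorphic to the compression of $\bbar{B}$ by a principal map.

(2) $\hat{A} \cong \hat{B}$ as $G$-algebras.

(3) Some equivalence $A \lgr \to B \lgr$ sends each $A\ang{g}$ to a module isomorphic to $B\ang{g}$.
\end{corollary}

\begin{proof}
If $A$ is the compression by $\T$, then $\T_g$ maps $A$ bijectively onto row $g$ of $\bbar{B}$, and $\T_g(x \bullet y) = \T_g(x)\,\T_{gh}(y)$ is \eqref{eq-rows}. Conversely, the identity maps $\bbar{A}_{f,h} = \bbar{A}_{gf,gh}$ form a principal map of $\bbar{A}$ with compression $A$, and an isomorphism transports it to $\bbar{B}$. This deals with (1).

Since $\hat{A}_{f,g} = \bbar{A}_{f^{-1},g^{-1}}$, condition (2) is a reindexing of $\bbar{A} \cong \bbar{B}$. Finally, (2) $\Leftrightarrow$ (3) is Theorem~\ref{thm-modules} for $A^{\rm op}$ and $B^{\rm op}$, graded by $G^{\rm op}$; their associated algebras are $\hat{A}^{\rm op}$ and $\hat{B}^{\rm op}$.
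\end{proof}

\section{Rings without elements of degree one}\label{sec-weighted}

In this section we remove the hypothesis $A_1 \neq 0$ from Theorem~\ref{thm-connected}. The obstacle is that the bijection $\sigma$ need not be a translation.

\begin{example}
Let $k$ be a field and let $A = B = k[x]$, with $\deg x = 2$. Each graded module is the direct sum of its even and odd parts, and $M \mapsto M_{\rm even}\ang{2} \oplus M_{\rm odd}$ is an autoequivalence. Here $\sigma(n) = n+2$ for even $n$, and $\sigma(n) = n$ for odd $n$.
\end{example}

However, to obtain \eqref{eq-rows} we need $\sigma(n+r) = \sigma(n) + r$ only when $A_r \neq 0$. This always holds.

\begin{lemma}\label{lem-pigeon}
Let $S$ and $T$ be sets of nonnegative integers, and let $\sigma: \zed \to \zed$ be a bijection such that
\[ j - i \in S \iff \sigma(j) - \sigma(i) \in T \qquad (i,j \in \zed). \]
Then $\sigma(n+r) = \sigma(n) + r$ for all $n \in \zed$ and $r \in S$.
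\end{lemma}

\begin{proof}
We use induction on $r$, proving the corresponding statement for $\sigma^{-1}$ and $T$ at the same time. The case $r = 0$ is trivial. By symmetry it is enough to treat $\sigma$ and $0 < r \in S$.

For any $i$, the number $t = \sigma(i+r) - \sigma(i)$ lies in $T$. If $t < r$, then induction gives $i + r = \sigma^{-1}(\sigma(i) + t) = i + t$, which is absurd. So $t \geq r$, and therefore
\[ \sigma(i + qr) - \sigma(i) \geq qr \qquad (i \in \zed,\ q \geq 1). \]
Exactly $r+1$ integers are sent by $\sigma$ into the interval $[\sigma(n), \sigma(n)+r]$. Two of them are congruent modulo $r$, say $i$ and $i + qr$ with $q \geq 1$. The inequality forces $q = 1$, $\sigma(i) = \sigma(n)$ and $\sigma(i+r) = \sigma(n) + r$. Thus $i = n$, and we are done.
\end{proof}

The lemma is a statement about isomorphic Cayley digraphs of $\zed$. The nearest result we know is Ryabchenko's theorem that, for a finite set $S \subset \zed$, such an isomorphism forces $T = \pm S$. That theorem fails for general infinite sets; see \cite[Sections~2 and~5]{Mo}. Its proof begins with an element of $S$ of largest absolute value. Here nonnegativity lets us begin with the smallest, and so allow infinite $S$.

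\begin{theorem}\label{thm-local}
Let $A$ and $B$ be $\nat$-graded $k$-algebras with $A_0$ and $B_0$ local. Then $\rgr A \simeq \rgr B$ if and only if $A$ and $B$ satisfy the conditions of Theorem~\ref{ithm-general}.
\end{theorem}

\begin{proof}
Only the forward implication needs proof. Let $\Phi$ be an equivalence, and fix isomorphisms $\Phi(A\ang{n}) \cong B\ang{\sigma(n)}$ as in Lemma~\ref{lem-permute}. For all $n, r \in \zed$, the functor $\Phi$ induces a $k$-linear bijection
\[ A_r = \hom_A(A\ang{n+r}, A\ang{n}) \to \hom_B(B\ang{\sigma(n+r)}, B\ang{\sigma(n)}) = B_{\sigma(n+r) - \sigma(n)}. \]
For fixed $n$, the map $r \mapsto \sigma(n+r) - \sigma(n)$ is a permutation of $\zed$, so these bijections add up to a $k$-linear bijection $\phi_n: A \to B$. They also show that Lemma~\ref{lem-pigeon} applies to $S = \{r : A_r \neq 0\}$ and $T = \{r : B_r \neq 0\}$. Hence $\phi_n$ is graded. For $a \in A_r$ and $b \in A_s$, applying $\Phi$ to the composite
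\[ A\ang{n+r+s} \xrightarrow{\ b\ } A\ang{n+r} \xrightarrow{\ a\ } A\ang{n} \]
gives $\phi_n(ab) = \phi_n(a)\,\phi_{n+r}(b)$. This is \eqref{eq-rows}, so $\bbar{A} \cong \bbar{B}$.
\end{proof}

\begin{example}
Neither remaining hypothesis can be dropped. Let $k$ be a field. For locality, take $A = k$ and $B = M_2(k)$, both in degree $0$. For nonnegativity, take $A = k[x]$ and $B = k[y]$ with $\deg x = 1$ and $\deg y = -1$. In both cases $\rgr A \simeq \rgr B$, by classical Morita equivalence in the first and by negating degrees in the second. But $\bbar{A} \not\cong \bbar{B}$, since $\dim A_r \neq \dim B_r$ for $r = 0$ and $r = 1$ respectively.
\end{example}

\begin{thebibliography}{HMS}

\bibitem[AM]{AM} P.~N. \'Anh and L. M\'arki, {\em Morita equivalence for rings without identity}, Tsukuba J. Math. {\bf 11} (1987), 1--16.

\bibitem[HMS]{HMS} R. Hazrat, Z. Mesyan, and B. Steinberg, {\em Zhang twists for semigroups and groupoids, with applications to Steinberg algebras}, arXiv:2610.21005.

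\bibitem[LW]{LW} F. Liu Lopez and C. Walton, {\em Twists of graded algebras in monoidal categories}, arXiv:2311.18105.

\bibitem[Mo]{Mo} J. Morris, {\em The CI problem for infinite groups}, arXiv:1502.06114.

\bibitem[Si]{Si} S.~J. Sierra, {\em $G$-algebras, twistings, and equivalences of graded categories}, Algebr. Represent. Theory {\bf 14} (2011), 377--390; arXiv:math/0608791.

\bibitem[Zh]{Zh} J.~J. Zhang, {\em Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) {\bf 72} (1996), 281--311.

\end{thebibliography}

\end{document}
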